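\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}\newcommand{\X}{\mathcal X}\newcommand{\K}{\mathcal K}
\newcommand{\CC}{\mathcal C}\newcommand{\EE}{\mathcal E}\newcommand{\HH}{\mathcal H}
\newcommand{\ZZ}{\mathcal Z}\newcommand{\PP}{\mathcal P}\newcommand{\PPP}{\mathfrak P}
\newcommand{\II}{\boldsymbol I}\newcommand{\e}{\varepsilon}\newcommand{\dd}{\mathrm d}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ent}{Ent}\DeclareMathOperator{\ep}{ep}
\DeclareMathOperator{\Lip}{Lip}\DeclareMathOperator{\curl}{curl}

\newtheorem*{mtheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
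\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Fluctuation theorem for a particle\\ in a viscous fluid flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A particle is carried by a 2D Navier--Stokes flow with a bounded, spatially smooth random force, and its position is recorded at regular times. Jak\v si\'c, Nersesyan, Pillet and Shirikyan defined the entropy production of this record, showed that it grows at most linearly, and left its asymptotic behaviour open. Under their hypotheses we prove the level-3 fluctuation relation, the law of large numbers, the positivity of the mean rate $\bar\sigma$ for a generic noise, and the LDP outside the interval $(-\bar\sigma,\bar\sigma)$. The full LDP, with the Gallavotti--Cohen symmetry, is obtained under an explicit upper bound on the amplitude. Every noise and every viscosity meet all our conditions if the observations are far enough apart. The proofs rest on a Doeblin--Fortet inequality for the evolution of the velocity conditioned on the path of the particle.
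\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

The irreversibility of a stationary process can be measured by comparing the probability of a piece of trajectory with that of the same piece read backwards. The logarithm $\sigma_t$ of the ratio is the \emph{entropy production in time $t$}. Following Gallavotti and Cohen~\cite{GC} and Lebowitz and Spohn~\cite{LS}, one expects $t^{-1}\sigma_t$ to have a positive limit and to obey a large deviation principle (LDP) whose rate function satisfies
\begin{equation}\label{GC}
I(-r)=I(r)+r.
\end{equation}
A recent account of the subject is~\cite{CJPS2}. Jak\v si\'c, Nersesyan, Pillet and Shirikyan~\cite{JNPS} divided the verification of this picture into six problems:
\begin{itemize}
\item[\bf(a)] the LDP for empirical measures of trajectories (level 3);
\item[\bf(b)] the behaviour of its rate function under time reversal;
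\item[\bf(c)] the construction of $\sigma_t$ and its physical interpretation;
\item[\bf(d)] the convergence of $t^{-1}\sigma_t$ to a constant $\bar\sigma$;
\item[\bf(e)] the inequality $\bar\sigma>0$;
\item[\bf(f)] the local and the global LDP for $t^{-1}\sigma_t$.
\end{itemize}
They considered a particle transported by the randomly forced Navier--Stokes flow on $\T^2$ and observed at integer times. They solved~(a), constructed $\sigma_t$ for a force of large amplitude, and obtained the bound $|\sigma_t|\le Ct$. Problems (b), (d), (e) and (f) were left open, and they are the subject of this paper.

We write $\nu$ for the viscosity, $a$ for the amplitude of the force, and $T\in\N$ for the time between two observations. The setting of~\cite{JNPS} is $T=1$ with $a$ large. Precise versions of the following statement are given in Section~\ref{ss-form}.

\begin{mtheorem}
Let the noise satisfy the hypothesis of~\cite{JNPS}. There are $C_0,c_0>0$ such that the following holds whenever $aT\ge C_0(1+\nu)$.

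\smallskip
{\sc Level-3 fluctuation relation.} For every shift-invariant measure $\lambda$, the limit $\ep(\lambda)=\lim t^{-1}\la\sigma_t,\lambda\ra$ exists, and the level-3 rate function satisfies $\II(\hat\lambda)=\II(\lambda)+\ep(\lambda)$, where $\hat\lambda$ is the time reversal of $\lambda$.

\smallskip
{\sc Law of large numbers.} The sequence $t^{-1}\sigma_t$ converges almost surely to a constant $\bar\sigma\ge0$.

\smallskip
{\sc Strict positivity.} We have $\bar\sigma>0$ for an open dense set of laws of the noise.

\smallskip
{\sc Local LDP.} The large deviation upper bound holds on $\R$, with a convex rate function $I$ that satisfies~\eqref{GC} and vanishes only at $\bar\sigma$. The lower bound holds everywhere, except possibly inside the subintervals of $(-\bar\sigma,\bar\sigma)$ on which $I$ is affine.

\smallskip
{\sc Global LDP.} If also $a\le c_0\nu^2(1+\nu)^{-1}e^{\nu T/3}$, the LDP holds on all of $\R$.
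\end{mtheorem}

Thus (b) and (d) are settled under the original hypotheses. In two respects we fall short of a complete answer. Positivity of $\bar\sigma$ is proved for a generic noise, not for every noise. The global LDP needs the upper bound on $a$. For $T=1$ this bound leaves an exponentially wide range of amplitudes when $\nu$ is large, and for arbitrary $a$ and $\nu$ both conditions hold when $T$ is large. The bound serves only to verify a positivity property that~\cite{JNPS} asserts for $T=1$ and all large $a$. We could not confirm that assertion and do not use it; see Remark~\ref{r-P}.

We know of no earlier result on (b) or (d)--(f) for this model. The whole programme was carried out in~\cite{JNPS15} for Burgers and reaction--diffusion equations with a spatially rough noise, where the observed process is Markovian. Later papers on randomly forced fluids, such as~\cite{NZZ,Zhao}, concern Lagrangian chaos or large deviations of the velocity. The closest abstract results are those of Benoist, Jak\v si\'c, Pautrat and Pillet~\cite{BJPP} and of Cuneo, Jak\v si\'c, Pillet and Shirikyan~\cite{CJPS}. They prove fluctuation theorems for measures on finite alphabets under decoupling assumptions; see also~\cite{Raq} for the corresponding law of large numbers. From them we take the idea of joining two words by a connecting word that suits both directions of time. Their theorems do not apply here, because the alphabet is a continuum and their pointwise decoupling bounds are not known for the particle. Filtering of infinite-dimensional signals was studied by Tong and van Handel~\cite{TvH} with noisy observations, whereas ours are exact.

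Our main estimate combines the integration by parts of Hairer and Mattingly~\cite{HM} with the approximate right inverses used in~\cite{KNS,JNPS}. The new point is that the position of the particle is kept exactly fixed, so that the estimate survives conditioning on it. Other borrowed arguments are credited where they occur.

\smallskip
Section~\ref{s-main} contains the statements and an outline of the proofs. Section~\ref{s-abs} treats entropy production for an abstract partially observed Markov chain, and Section~\ref{s-dis} derives the hypotheses needed there from control properties. Section~\ref{s-NS} deals with the Navier--Stokes system. The quoted results are collected in the Appendix.

\subsubsection*{Notation}
We set $Y=\T^2=\R^2/2\pi\Z^2$ and equip the powers of $Y$ with the normalised Lebesgue measure. The space $V^s$ consists of the divergence-free $H^s$ vector fields of zero mean, with the norm $\|u\|_s=\|(-\Delta)^{s/2}u\|_{L^2}$. For a function $h$ on a compact metric space, $\|h\|$ is the supremum norm, $\Lip h$ is the Lipschitz constant, and $\|h\|_L=\|h\|+\Lip h$. Integrals are written $\la h,\mu\ra$, and $\Ent$ is the relative entropy.

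A \emph{word} of length $|w|=t$ is a point $w=(y_1,\dots,y_t)\in Y^t$. Its reversal is $\theta w=(y_t,\dots,y_1)$, and juxtaposition means concatenation. We denote by $\tau$ the shift on $Y^\N$ and by $\PP_s$ the set of $\tau$-invariant probability measures, with the weak topology. We put $\Sigma_tV=\sum_{k=0}^{t-1}V\circ\tau^k$. For $\lambda\in\PP_s$, the law of the first $t$ letters is $\lambda_t$, and $\hat\lambda\in\PP_s$ is defined by $\hat\lambda_t=\theta_*\lambda_t$.

\section{Main results}\label{s-main}
\subsection{Formulations}\label{ss-form}

\subsubsection*{Setting of the problem}
The velocity and the particle obey the equations
\begin{equation}\label{NS}
\partial_tu+\la u,\nabla\ra u-\nu\Delta u+\nabla\mathsf p=a\eta,\qquad \operatorname{div}u=0,\qquad \dot y=u(t,y)
\end{equation}
on $\T^2$. For $j\in\Z^2\setminus\{0\}$, let $e_j$ be the $L^2$ normalisation of $j^\perp\cos\la j,x\ra$ if $j_1>0$ or $j_1=0<j_2$, and of $j^\perp\sin\la j,x\ra$ otherwise. Let $\{\psi_l\}_{l\ge1}$ be an orthonormal basis of $L^2(0,1)$ such that, for some $\theta_0>0$,
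\begin{equation}\label{poincare}
\Bigl(\sum_{l\ge N}\la g,\psi_l\ra^2\Bigr)^{1/2}\le C_rN^{-\theta_0r}\|g\|_{H^r(0,1)}\quad\text{for all }r,N\in\N.
\end{equation}
We impose the hypothesis of~\cite{JNPS}.
\begin{itemize}
\item[\bf(N)] {\sl For $k-1\le t<k$, the force is
$$\eta(t,x)=\sum_{l,j}b_jc_l\,\xi^k_{lj}\,\psi_l(t-k+1)e_j(x).$$
The $\xi_{lj}^k$ are independent and have densities $f_{lj}\in C^\infty(\R)$ that are supported in $[-1,1]$ and positive on a common interval $(-\delta_0,\delta_0)$. The $b_j$ are non-zero and decay faster than any power of $|j|$. Finally, $\sum c_l^2<\infty$ and $|c_l|\ge c\,l^{-\beta_0}$ for some $c,\beta_0>0$.}
\end{itemize}
Let $\A$ be the closure in $V^5$ of the set of velocity fields that can be reached from rest at integer times by forces in the support of the noise. The pairs $(u_k,y_k)=(u(kT),y(kT))$ form a Markov chain in the compact space $\X=\A\times Y$, with a unique stationary measure $\mu\otimes\dd y$ (see Theorem~\ref{t-known}). Let $P\in\PP_s$ be the stationary law of $(y_1,y_2,\dots)$ and let $\rho_t$ be the density of $P_t$. The entropy production is
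$$\sigma_t=\log(\rho_t/\hat\rho_t),\qquad \hat\rho_t=\rho_t\circ\theta.$$
Our two conditions on the parameters are
\begin{gather}
aT\ge C_0(1+\nu),\label{low}\\
a\le c_0\,\nu^2(1+\nu)^{-1}e^{\nu T/3}.\label{up}
\end{gather}
The constants $C_0,c_0>0$ depend only on $\delta_0$, $\{b_j\}$, $\{c_l\}$ and $\{\psi_l\}$.

\subsubsection*{Level-3 fluctuation relation and law of large numbers}
\begin{theorem}\label{t1}
Assume {\rm(N)} and~\eqref{low}. Then $\rho_t$ is continuous, $m^t\le\rho_t\le M^t$ for some $m,M>0$, and the following holds.

\smallskip
{\sc Fluctuation relation.} For every $\lambda\in\PP_s$, the limits
$$\II(\lambda)=\lim_{t\to\infty}t^{-1}\Ent(\lambda_t\,|\,P_t)\in[0,\infty],\qquad \ep(\lambda)=\lim_{t\to\infty}t^{-1}\la\sigma_t,\lambda\ra\in\R$$
exist, are affine in $\lambda$, and satisfy $\II(\hat\lambda)=\II(\lambda)+\ep(\lambda)$. For $T=1$, the function $\II$ is the level-3 rate function of the particle constructed in~\cite{JNPS}.

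\smallskip
{\sc Law of large numbers.} For every initial state in $\X$,
$$t^{-1}\sigma_t(y_1,\dots,y_t)\to\bar\sigma:=\ep(P)=\II(\hat P)\quad\text{almost surely}.$$
Moreover, $\bar\sigma>0$ if and only if $\hat P\ne P$.
\end{theorem}

\subsubsection*{Large deviations of the entropy production}
We shall see that, for every initial state, $y_1$ has a continuous density. Consider the following property.
\begin{itemize}
\item[\bf(P)] {\sl For every initial state in $\X$, the density of $y_1$ is positive everywhere.}
\end{itemize}

\begin{theorem}\label{t2}
Assume {\rm(N)} and~\eqref{low}.

\smallskip
{\sc Entropic pressure.} For every $\alpha\in\R$,
\begin{equation}\label{pressure}
e(\alpha):=\lim_{t\to\infty}t^{-1}\log\la e^{-\alpha\sigma_t},P\ra=\sup_{\lambda\in\PP_s}\bigl(-\alpha\ep(\lambda)-\II(\lambda)\bigr)=e(1-\alpha).
\end{equation}

{\sc Rate function.} The function $I(r)=\sup_\alpha(-\alpha r-e(\alpha))$ satisfies~\eqref{GC}, and $\bar\sigma$ is its only zero. The set $\{I<\infty\}$ is a bounded interval, and $I(r)=\inf\{\II(\lambda):\ep(\lambda)=r\}$ for all $r$ other than its endpoints.

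\smallskip
{\sc Local LDP.} Let $\mathcal J$ be the union of the open subintervals of $(-\bar\sigma,\bar\sigma)$ on which $I$ is affine. For closed $\Gamma\subset\R$ and open $O\subset\R$,
\begin{align}
\limsup_{t\to\infty}t^{-1}\log P\{t^{-1}\sigma_t\in\Gamma\}&\le-\inf_\Gamma I,\label{UB}\\
\liminf_{t\to\infty}t^{-1}\log P\{t^{-1}\sigma_t\in O\}&\ge-\inf_{O\setminus\mathcal J}I.\label{LB}
\end{align}

{\sc Global LDP.} If {\rm(P)} holds, then~\eqref{LB} is true with $O$ in place of $O\setminus\mathcal J$. Property {\rm(P)} holds under condition~\eqref{up}.
\end{theorem}

\begin{remark}\label{r-P}
Property (P) for $T=1$ and all large $a$ is asserted in~\cite[Section~4.3]{JNPS}. Granting it, Theorem~\ref{t2} gives the global LDP under exactly the hypotheses of that paper. The argument in the arXiv version, however, first chooses controls for all initial states in $\X$ and then takes $a$ large compared with their size, whereas $\X$ itself grows with $a$. We do not know whether (P) holds for $T=1$ and arbitrarily large $a$. For the same reason we prove the bounds on $\rho_t$ independently.
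\end{remark}

\subsubsection*{Strict positivity of the mean entropy production rate}
\begin{theorem}\label{t3}
Assume {\rm(N)} and~\eqref{low}, and vary only the densities $f=(f_{lj})$.

\smallskip
{\sc Density.} For every $f$ there are a finite set $\Lambda$ of indices and even $C^\infty$ densities $\tilde f_{lj}$, supported in $(-\delta_0,\delta_0)$, with the following property. If $f_{lj}$ is replaced by $(1-\varkappa)f_{lj}+\varkappa\tilde f_{lj}$ for $(l,j)\in\Lambda$, then the set of $\varkappa\in[0,1)$ for which $\bar\sigma=0$ has no accumulation point in $[0,1)$.

\smallskip
{\sc Openness.} Suppose $\bar\sigma>0$ for $f$. Let $f^n$ satisfy {\rm(N)}, have the same supports as $f$, and converge to $f$ in $L^1$ for each $(l,j)$. Then $\bar\sigma>0$ for $f^n$ when $n$ is large.
\end{theorem}

Since the $\tilde f_{lj}$ are even, positivity is generic also among symmetric noises. It is therefore not an effect of a mean force.

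\subsection{Schemes of the proofs}

\subsubsection*{Theorems~\ref{t1} and~\ref{t2}}
We disintegrate the transition function over the new position of the particle. This gives positive operators $L_{y,y'}$ on $C(\A)$, and $\rho_t$ is a matrix element of their product. These operators satisfy a Doeblin--Fortet inequality with an \emph{arbitrarily small} contraction factor, while $\rho_t$ decays at most exponentially. Playing the two facts against each other, we find that $P$ decouples across gaps of length $o(t)$. We also find that $\rho_t$ is typically comparable, on the exponential scale, to the norm of the product, which is submultiplicative. Subadditive ergodic theory and the entropy inequality then yield Theorem~\ref{t1} and the pressure. For the global lower bound, we join long words by short ones along which the fluid passes close to rest, in both directions of time.

\subsubsection*{Theorem~\ref{t3}}
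Correlations of the particle are analytic in $\varkappa$. As $\varkappa\to1$, the flow can be made close to a random shear flow, whose irreversibility is seen from a fourth moment.

\section{Entropy production via transfer operators}\label{s-abs}
\subsection{Formulation of the result}

Let $\A$ be a compact metric space and let $(u_k,y_k)$ be a Markov chain in $\X=\A\times Y$ with Markov operator $\PPP$. We impose three hypotheses.
\begin{itemize}
\item[\bf(D)] {\sl There are positive linear operators $L_{y,y'}$ on $C(\A)$ such that
$$\E_{(u,y)}\,h(u_1)\phi(y_1)=\int_Y(L_{y,y'}h)(u)\,\phi(y')\,\dd y'.$$
For every $q>0$ there is $C_q$ such that, for Lipschitz $h$, the function $(u,y,y')\mapsto L_{y,y'}h(u)$ has Lipschitz constant at most $q\Lip h+C_q\|h\|$.}
\item[\bf(M)] {\sl There are a probability measure $\mu$ with support $\A$ and $C,\gamma>0$ such that $\|\PPP^kH-\la H,\mu\otimes\dd y\ra\|\le Ce^{-\gamma k}\|H\|_L$ for all $H$ and $k$.}
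\item[\bf(H)] {\sl There are $o\in\A$ and $r_0>0$ such that the functions $\beta_r(u)=(1-d(u,o)/r)^+$ satisfy $L_{y,y'}\beta_{r/2}\ge m_r\beta_r$ for all $y,y'$ and $r\le r_0$, with some $m_r>0$.}
\end{itemize}
We define $P$ and $\sigma_t$ as in Section~\ref{s-main}. By (M), the measure $P$ is ergodic. Property (P) means that $L_{y,y'}1>0$ everywhere.

\begin{theorem}\label{t-abs}
Under {\rm(D)}, {\rm(M)} and {\rm(H)}, the conclusions of Theorems~\ref{t1} and~\ref{t2} hold, apart from the two sentences that refer to~\cite{JNPS} and to~\eqref{up}. Moreover,
\begin{equation}\label{dual}
\II(\lambda)=\sup_V\bigl(\la V,\lambda\ra-Q(V)\bigr),\qquad Q(V)=\lim_{t\to\infty}t^{-1}\log\la e^{\Sigma_tV},P\ra,
\end{equation}
where $V$ ranges over continuous functions of finitely many letters.
\end{theorem}

The rest of this section is the proof.

\subsection{Decoupling and regular words}

Put $M=\max L_{y,y'}1(u)\ge1$, $\beta=\beta_{r_0}$ and $m_0=m_{r_0}$. For $w=(y_1,\dots,y_t)$ we set
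$$L_w=L_{y_1,y_2}\cdots L_{y_{t-1},y_t},\qquad F(w)=\|L_w1\|,\qquad \rho(w)=\la L_w1,\mu\ra,$$
with $L_w$ the identity if $t=1$. The restriction of $\rho$ to $Y^t$ is $\rho_t$. We define $F_t$ in the same way, and $\hat F_t=F_t\circ\theta$. Since $\beta_{r/2}\le\beta_r$, (H) gives $L_{y,y'}\beta_r\ge m_r\beta_r$. Hence, for some $m\in(0,1)$,
\begin{equation}\label{basic}
\begin{gathered}
m^t\le\rho_t\le F_t\le M^{t-1},\\
F(ww')\le MF(w)F(w'),\qquad L_{ww'}1\le M^{|w'|}L_w1.
\end{gathered}
\end{equation}
Stationarity of $\mu\otimes\dd y$ and continuity in $y'$ give
\begin{equation}\label{stat}
\int_Y\la L_{y,y'}h,\mu\ra\,\dd y=\la h,\mu\ra\quad\text{for every }y'.
\end{equation}
Integrating (D) in $y'$, we get, for bounded measurable $H$,
\begin{equation}\label{DF}
\Lip(\PPP H)\le q\sup_y\Lip H(\cdot,y)+C_q\|H\|.
\end{equation}
Induction on $n$, with $q=1/2$, then shows that for measurable $\phi$ with $|\phi|\le1$,
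\begin{equation}\label{TV}
\Lip\bigl((u,y)\mapsto\E_{(u,y)}\,\phi(y_1,\dots,y_n)h(u_n)\bigr)\le\Lip h+2C_{1/2}\|h\|.
\end{equation}
Finally, let $\CC_R=\{h\ge0:\|h\|=1,\ \Lip h\le R\}$. As $\mu$ has full support, $\la h,\mu\ra\ge c_R>0$ for $h\in\CC_R$. The same is true for functions on $\X$ and the measure $\mu\otimes\dd y$.

\begin{lemma}\label{l-dec}
For every $\e>0$ there is $n_0$ such that, for $n\ge n_0$, $N\ge\e n$ and any initial state, the density of $(y_{N+1},\dots,y_{N+n})$ lies between $\rho_n/2$ and $2\rho_n$.
\end{lemma}

\begin{proof}
Fix $w\in Y^n$ and let $H_0(u,y)=L_{yw}1(u)$ and $H_k=\PPP^kH_0$. The density at $w$ is $H_N$. By~\eqref{stat}, each $H_k$ has mean $\rho(w)\ge m^n$. By (D), $\Lip H_0\le C_1^n$ with $C_1$ independent of $w$.

Choose $q<1/2$ with $(2q)^{\e/2}C_1<m$, and put $R=\max(1,C_q/q)$ and $K=\lfloor\e n/2\rfloor$. If $\Lip H_k>R\|H_k\|$, then~\eqref{DF} gives $\Lip H_{k+1}\le2q\Lip H_k$. Were this the case for all $k\le K$, we would have
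$$m^n\le\|H_K\|<\Lip H_K\le(2q)^KC_1^n,$$
which is false for large $n$. So $\Lip H_k\le R\|H_k\|$ for some $k\le K$, and then $\|H_k\|_L\le(1+R)c_R^{-1}\rho(w)$. Hypothesis (M) now gives $|H_N-\rho(w)|\le C'e^{-\gamma\e n/2}\rho(w)$.
\end{proof}

We shall use the lemma in the following form, which is a consequence of the Markov property. Take $K$ blocks $w_1,\dots,w_K$ with lengths in $[n_0,n]$, separated by gaps of at least $\e n$ letters. Their joint density $\rho^{(K)}$ under $P$ satisfies
\begin{equation}\label{blocks}
2^{-K}\prod_i\rho(w_i)\le\rho^{(K)}(w_1,\dots,w_K)\le2^K\prod_i\rho(w_i).
\end{equation}
By reversal, the same holds for $\hat P$ and $\hat\rho$.

Call a word $w$ \emph{$R$-regular} if $\Lip(L_wh)\le R\,F(w)\|h\|_L$ for all Lipschitz $h$. In this case $L_w1/F(w)\in\CC_R$, so that $\rho(w)\ge c_RF(w)$. The next lemma is a counting argument in the spirit of Pliss's lemma.

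\begin{lemma}\label{l-reg}
For every $\e>0$ there is $R$ such that any word of length $t$ has at most $\e t$ suffixes that are not $R$-regular.
\end{lemma}

\begin{proof}
Choose $q<1/2$ with $\log(M/m)\le\e\log(1/2q)$, and set $R=\max(1,C_q/q)$ and
$$K(w)=\max\Bigl\{F(w),\ R^{-1}\sup_{\|h\|_L\le1}\Lip(L_wh)\Bigr\}.$$
For a letter $y$ and $\|h\|_L\le1$, (D) gives $\Lip(L_{yw}h)\le2qRK(w)$. Thus $K(yw)\le MK(w)$ always, and $K(yw)\le2qK(w)$ if $yw$ is not regular. One-letter words are regular and have $K=1$. If $w\in Y^t$ has $b$ irregular suffixes, then $m^t\le K(w)\le M^t(2q)^b$, whence $b\le\e t$.
\end{proof}

By~\eqref{basic}, the sequence $\log(MF_t)$ is subadditive. Hence
$$\chi(\lambda):=\lim_{t\to\infty}t^{-1}\la\log F_t,\lambda\ra=\inf_tt^{-1}\la\log(MF_t),\lambda\ra$$
is a bounded, affine, upper semicontinuous function on $\PP_s$. By dominated convergence, it is the average of its values on the ergodic components.

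\begin{lemma}\label{l-typ}
Let $\lambda\in\PP_s$ be ergodic and $\delta>0$. There is $R$ such that, for all large $n$, with $\lambda$-probability at least $1-\delta$ the word $w=(y_1,\dots,y_n)$ satisfies
\begin{equation}\label{typ}
e^{n(\chi(\lambda)-\delta)}h\le L_w1\le e^{n(\chi(\lambda)+\delta)}\quad\text{for some }h\in\CC_R.
\end{equation}
In particular, $t^{-1}\log\rho_t\to\chi(\lambda)$ in $\lambda$-probability. For every $\lambda\in\PP_s$, ergodic or not, $t^{-1}\la\log\rho_t,\lambda\ra\to\chi(\lambda)$.
\end{lemma}

\begin{proof}
Fix $\kappa\in(0,1)$ with $\kappa(\log M+|\chi(\lambda)|)\le\delta/2$. Apply Lemma~\ref{l-reg} with $\e=\kappa\delta/4$ to words of length $2n$. By stationarity,
$$\sum_{k\le2n}\lambda\{(y_1,\dots,y_k)\text{ is not $R$-regular}\}\le\kappa\delta n/2.$$
So there is a non-random $k\in[n,n+\kappa n]$ for which $v=(y_1,\dots,y_k)$ is regular with probability at least $1-\delta/2$. For such $v$ we have $L_w1\ge M^{-\kappa n}F(v)h$ with $h=L_v1/F(v)\in\CC_R$. Kingman's theorem, applied to $F(v)$ and $F(w)$, gives~\eqref{typ}. Integration against $\mu$ gives the convergence in probability. The last assertion follows by bounded convergence and the ergodic decomposition.
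\end{proof}

\subsection{Level-3 fluctuation relation}

Let $\mathsf h(\lambda)$ be the specific entropy relative to the Lebesgue measure (Section~\ref{ss-ent}). We have $\Ent(\lambda_t\,|\,P_t)=\Ent(\lambda_t\,|\,\dd y)-\la\log\rho_t,\lambda\ra$. Lemma~\ref{l-typ} therefore shows that both limits in Theorem~\ref{t1} exist, and that
\begin{equation}\label{formulas}
\II(\lambda)=\mathsf h(\lambda)-\chi(\lambda),\qquad\ep(\lambda)=\chi(\lambda)-\chi(\hat\lambda).
\end{equation}
Both functions are affine, and $\II$ is lower semicontinuous. Since $\mathsf h(\hat\lambda)=\mathsf h(\lambda)$, we obtain $\II(\hat\lambda)=\II(\lambda)+\ep(\lambda)$. In particular, $\bar\sigma=\ep(P)=\II(\hat P)$.

The next lemma is a form of the subadditive variational principle; cf.~\cite{CFH}.

\begin{lemma}\label{l-var}
Let $V$ be a continuous function of finitely many letters. For $0\le\alpha\le1$,
$$\lim_{t\to\infty}t^{-1}\log\la e^{\Sigma_tV-\alpha\sigma_t},P\ra=\sup_{\lambda\in\PP_s}\bigl(\la V,\lambda\ra-\alpha\ep(\lambda)-\II(\lambda)\bigr).$$
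For every real $\alpha$, the lower limit of the left-hand side is at least the supremum.
\end{lemma}

\begin{proof}
The last assertion follows from the entropy inequality~\eqref{EI}. For $\alpha\in[0,1]$, we have $\rho_te^{-\alpha\sigma_t}\le e^{\Gamma_t}$, where
$$\Gamma_t=(1-\alpha)\log(MF_t)+\alpha\log(M\hat F_t)$$
is continuous and subadditive. Cutting $[1,t]$ into blocks of length $k$ and averaging over the $k$ offsets gives $\Gamma_t\le k^{-1}\Sigma_t\Gamma_k+C_k$. By~\eqref{iid}, the upper limit is at most
$$\max_{\lambda\in\PP_s}\bigl(\la V+k^{-1}\Gamma_k,\lambda\ra-\mathsf h(\lambda)\bigr).$$
Along $k=2^i$, these upper semicontinuous functions of $\lambda$ decrease to the function $\la V,\lambda\ra-\alpha\ep(\lambda)-\II(\lambda)$. As $\PP_s$ is compact, their maxima converge to its maximum.
\end{proof}

The case $\alpha=0$ and convex duality give~\eqref{dual}.

We next show that $P$ is the only zero of $\II$; this proves that $\bar\sigma>0$ exactly when $\hat P\ne P$. Let $n$ be large and let $U$ be a bounded function on $Y^n$. Apply~\eqref{EI} to $\sum_iU(w_i)$, where the $w_i$ are $K$ blocks of length $n$ with gaps of length $n$. Using~\eqref{blocks}, letting $K\to\infty$ and optimising over $U$, we find
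$$\Ent(\lambda_n\,|\,P_n)\le2n\II(\lambda)+\log2.$$
If $\II(\lambda)=0$, it follows that $\Ent(\lambda\,|\,P)\le\log 2$. Then $\lambda\ll P$, and $\lambda=P$ by ergodicity.

\subsection{Law of large numbers}\label{ss-lln}

By Kingman's theorem, $t^{-1}\log F_t\to\chi(P)$ and $t^{-1}\log\hat F_t\to\chi(\hat P)$, $P$-almost surely. Since $\rho\le F$, we only need lower bounds for $\rho_t$ and $\hat\rho_t$. We use Markov's inequality for likelihood ratios, as in~\cite{AC}. Fix $\e<1/2$ and take $R$ from Lemma~\ref{l-reg}.

\smallskip
{\it Step 1: Forward density.} Some suffix $(y_j,\dots,y_t)$ with $j\le\e t+1$ is regular, so that $\rho(y_j,\dots,y_t)\ge c_RM^{-\e t}F_t$. For fixed $j$, the function $\rho(y_j,\dots,y_t)$ is a probability density on $Y^t$. Hence
$$P\{\rho_t<t^{-3}\rho(y_j,\dots,y_t)\}\le t^{-3}.$$
Summing over $j\le t$ and using the Borel--Cantelli lemma, we get $\rho_t\ge c_Rt^{-3}M^{-\e t}F_t$ for all large $t$.

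\smallskip
{\it Step 2: Backward density.} Lemma~\ref{l-reg} applied to $(y_{2t},\dots,y_1)$ gives $k\in[t,t+2\e t]$ with $\hat\rho_k\ge c_R\hat F_k$. For fixed $k$, the conditional density of $(y_{t+1},\dots,y_k)$ given $(y_1,\dots,y_t)$ is at most $M^{k-t}$. Also $\int\hat\rho_k\,\dd y_{t+1}\cdots\dd y_k=\hat\rho_t$. Hence
$$P\{\hat\rho_k>t^3M^{k-t}\hat\rho_t\}\le t^{-3}.$$
As before, $\hat\rho_t\ge c_Rt^{-3}M^{-2\e t}\hat F_k$ for all large $t$. Letting $\e\to0$, we conclude that $t^{-1}\sigma_t\to\chi(P)-\chi(\hat P)=\bar\sigma$, $P$-almost surely.

\smallskip
{\it Step 3: Arbitrary initial states.} By~\eqref{TV} and a monotone class argument, the probability of any Borel event in $(y_1,y_2,\dots)$ is a Lipschitz function of the initial state. If the event is $P$-null, this function vanishes $\mu\otimes\dd y$-almost everywhere, and hence everywhere. This completes the proof of the law of large numbers.

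\smallskip
The same argument, applied for almost every fixed $y_0$, shows that the law $P^o$ of $(y_0,y_1,\dots)$ under the initial measure $\delta_o\otimes\dd y$ is absolutely continuous with respect to $P$.

\subsection{Entropic pressure and rate function}

\subsubsection*{Proof of~\eqref{pressure}}
The integral $\int\rho_t^{1-\alpha}\hat\rho_t^\alpha$ is invariant under $\alpha\mapsto1-\alpha$. So is the supremum in~\eqref{pressure}, by the level-3 relation. In view of Lemma~\ref{l-var}, it remains to prove the upper bound for $\alpha=-b<0$.

Fix $\e>0$ and a large $n$, and put $p=n+\lceil\e n\rceil$. Consider the probability density $g=Z_n^{-1}\rho_ne^{b\sigma_n}$ on $Y^n$. With $A=\Ent(g\,|\,P_n)$ and $\hat A=\Ent(g\,|\,\hat P_n)$, we have
$$\log Z_n=b\hat A-(1+b)A.$$
Let $w_i=(y_{ip+1},\dots,y_{ip+n})$ for $i\ge0$. Let $\Lambda^K$ be the probability measure with density $\prod_{i<K}g(w_i)/\rho^{(K)}(w_0,\dots,w_{K-1})$ with respect to $P$. Under $\Lambda^K$ the first $K$ blocks are independent with law $g$. By~\eqref{blocks}, $\Ent(\Lambda^K\,|\,P)\le K(A+\log2)$.

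Let $\lambda'$ be a limit point of $K^{-1}\sum_{i<K}\tau^{ip}_*\Lambda^K$, and set $\lambda=p^{-1}\sum_{j<p}\tau^j_*\lambda'\in\PP_s$. Under $\lambda'$ every block $w_i$ has law $g$. Inequality~\eqref{EI} for $\Lambda^K$ and $\Sigma_{Kp}V$ gives, in the limit, $\la V,\lambda\ra\le Q(V)+p^{-1}(A+\log2)$. By~\eqref{dual},
$$\II(\lambda)\le p^{-1}(A+\log2).$$
Next, for $0\le j<p$ put
$$X_j=\sum_{i=1}^K\log\frac g{\hat\rho_n}(y_{ip+1-j},\dots,y_{ip+n-j}),\qquad X=\max_jX_j.$$
Then $\la X,\lambda\ra\ge p^{-1}\sum_j\la X_j,\tau_*^j\lambda'\ra=K\hat A$, while $\la e^X,\hat P\ra\le p\,2^K$ by~\eqref{blocks}. The function $X$ depends on the first $(K+1)p$ letters, and $\Ent(\lambda_t\,|\,\hat P_t)=\Ent(\hat\lambda_t\,|\,P_t)$. So~\eqref{EI} gives, as $K\to\infty$,
$$\II(\hat\lambda)\ge p^{-1}(\hat A-\log2).$$
Combining the two estimates, we get
$$b\ep(\lambda)-\II(\lambda)=b\II(\hat\lambda)-(1+b)\II(\lambda)\ge p^{-1}\bigl(\log Z_n-(1+2b)\log2\bigr).$$
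Letting $n\to\infty$ and then $\e\to0$ proves~\eqref{pressure}.

The function $I_0(r)=\inf\{\II(\lambda):\ep(\lambda)=r\}$ is convex and is finite only on a bounded interval. By~\eqref{pressure}, $I$ is its lower semicontinuous envelope, so the two agree away from the endpoints. Relation~\eqref{GC} follows from $e(\alpha)=e(1-\alpha)$, and~\eqref{UB} from the exponential Chebyshev inequality.

\subsubsection*{Exit and entrance words}
\begin{lemma}\label{l-words}
{\rm(i)} There are $k_0$ and $c_1>0$ such that, for any letter $y$ and any finite positive measure $\pi$ on $\A$, the inequality $\la L_{y\omega}\beta,\pi\ra\ge c_1\pi(\A)$ holds on a set of $\omega\in Y^{k_0}$ of measure at least $c_1$.

{\rm(ii)} For every $R$ there are $k$ and $c>0$ such that, for any letter $y$ and any $h\in\CC_R$, the inequality $L_{\zeta y}h\ge c\beta$ holds on a set of $\zeta\in Y^k$ of measure at least $c$.
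\end{lemma}

\begin{proof}
If $0\le f\le K$ has mean at least $2c$, then $f\ge c$ on a set of measure at least $c/K$. For (i), apply this to $\omega\mapsto\la L_{y\omega}\beta,\pi\ra$. Its mean is $\la\PPP^{k_0}\beta(\cdot,y),\pi\ra$, which by (M) is at least $\frac12\la\beta,\mu\ra\pi(\A)$ for large $k_0$.

For (ii), let $H(u,z)=L_{z,y}h(u)$. Its Lipschitz norm is bounded in terms of $R$, and its mean is $\la h,\mu\ra\ge c_R$ by~\eqref{stat}. So, for some $k_1=k_1(R)$,
$$\int_{Y^{k_1}}L_{\zeta y}h(o)\,\dd\zeta=\int_Y\PPP^{k_1-1}H(o,z)\,\dd z\ge c_R/2.$$
Thus $L_{\zeta y}h(o)\ge c_R/4$ on a set of measure at least $c_R/(4M^{k_1})$. The Lipschitz constant of $L_{\zeta y}h$ is bounded in terms of $R$. Therefore $L_{\zeta y}h\ge(c_R/8)\beta_r$ on this set, with $r=2^{-i}r_0$ and $i=i(R)$. By (H), putting $i$ arbitrary letters in front of $\zeta$ gives the claim.
\end{proof}

\subsubsection*{Uniqueness of the zero of $I$}
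\begin{proposition}\label{p-cont}
The function $\chi$ is continuous at $\hat P$.
\end{proposition}

\begin{proof}
Let $G(v)$ be the minimum of $L_v\beta$ over the closed ball of radius $r_0/2$ around $o$. Then $L_v\beta\ge G(v)\beta_{r_0/2}$, so (H) gives $G(vv')\ge m_0G(v)G(v')$. Also $\frac12m_0^{|v|-1}\le G(v)\le F(v)$. Writing $G_t$ for the restriction of $G$ to $Y^t$, we see that
$$\chi_0(\lambda):=\lim_{t\to\infty}t^{-1}\la\log G_t,\lambda\ra=\sup_tt^{-1}\la\log(m_0G_t),\lambda\ra$$
is lower semicontinuous, and $\chi_0\le\chi$. Since $\chi$ is upper semicontinuous, it suffices to prove that $\chi_0(\hat P)\ge\chi(\hat P)-\delta$ for any $\delta>0$.

\smallskip
{\it Step 1: Completing a regular word.} Let $v$ be $R$-regular and let $u_*$ be a maximum point of $L_v1$. Apply Lemma~\ref{l-words}(i) to the last letter of $v$ and to the measure $f\mapsto L_vf(u_*)$. We get $\|L_{v\omega}\beta\|\ge c_1F(v)$ for a set of $\omega$ of measure at least $c_1$. By regularity, $\Lip(L_{v\omega}\beta)\le CRF(v)$. So Lemma~\ref{l-words}(ii) applies to the normalisation of $L_{v\omega}\beta$, with a constant depending only on $R$. We conclude that there are $k$ and $c>0$, depending only on $R$, such that the set
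$$\Xi(v)=\{(\zeta,\omega)\in Y^k\times Y^{k_0}:G(\zeta v\omega)\ge cF(v)\}$$
has measure at least $c$.

\smallskip
{\it Step 2: Completed words have positive probability.} Let $A_n$ be the set of $w\in Y^n$ such that $\theta w$ is $R$-regular and $F(\theta w)\ge e^{n(\chi(\hat P)-\delta)}$. By Lemma~\ref{l-reg}, stationarity and Kingman's theorem, we can choose $R$ so that $P(A_n)$ is as close to $1$ as we wish for infinitely many $n$.

The function $w\mapsto L_w\beta(o)$ is bounded by the density of the first $n$ letters under $P^o\ll P$. By (M), its integral tends to $\la\beta,\mu\ra$. Hence we can fix $R$ so that
$$\int_{A_n}L_w\beta(o)\,\dd w\ge\tfrac12\la\beta,\mu\ra\quad\text{for infinitely many }n.$$
Let $\mathcal W_n$ be the set of words $W=(\theta\omega)\,w\,(\theta\zeta)$ with $w=(y_1,\dots,y_n)\in A_n$ and $(\zeta,\omega)\in\Xi(\theta w)$. For $r\le r_0$, the measure $f\mapsto\la L_{(\theta\omega)y_1}f,\mu\ra$ gives mass at least $c(r)=m_r^{k_0}\la\beta_r,\mu\ra$ to the $r$-ball around $o$. Let $\pi_{\omega,y_1}$ be its normalised restriction to that ball. By (H),
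$$\rho(W)\ge m_0^k\,c(r)\,\la L_w\beta,\pi_{\omega,y_1}\ra.$$
By~\eqref{TV}, $\int|L_w\beta(u)-L_w\beta(o)|\,\dd y_2\cdots\dd y_n\le C\,d(u,o)$, with $C$ independent of $n$ and $y_1$. Consequently,
$$P(\mathcal W_n)\ge m_0^k\,c(r)\bigl(\tfrac c2\la\beta,\mu\ra-Cr\bigr).$$
For small $r$, this is a positive number independent of $n$.

On $\mathcal W_n$ we have $G(\theta W)\ge c\,e^{n(\chi(\hat P)-\delta)}$. On the other hand, Kingman's theorem gives $t^{-1}\log G_t\to\chi_0(\hat P)$ in $\hat P$-probability. Hence $\chi_0(\hat P)\ge\chi(\hat P)-\delta$.
\end{proof}

Clearly $I(\bar\sigma)=0$. Conversely, let $I(r)=0$. There are $\lambda_k\in\PP_s$ with $\ep(\lambda_k)\to r$ and $\II(\lambda_k)\to0$. Since $P$ is the only zero of $\II$, we have $\lambda_k\to P$ and $\hat\lambda_k\to\hat P$. The identity $\ep(\lambda_k)=\II(\hat\lambda_k)-\II(\lambda_k)$ and lower semicontinuity of $\II$ give $r\ge\bar\sigma$. The identity $\ep(\lambda_k)=\chi(\lambda_k)-\chi(\hat\lambda_k)$, upper semicontinuity of $\chi$ and Proposition~\ref{p-cont} give $r\le\bar\sigma$.

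\subsection{Large deviation lower bounds}

Define the lower semicontinuous function
$$J(r)=-\lim_{\delta\to0}\liminf_{t\to\infty}t^{-1}\log P\{|t^{-1}\sigma_t-r|<\delta\}.$$
We must prove that $J(r)\le I(r)$ for the relevant $r$, and we may assume $I(r)<\infty$. The change of variable $w\mapsto\theta w$ gives $J(-r)=J(r)+r$, so it suffices to consider $r\ge0$.

\smallskip
{\it Step 1: Extreme points.} Suppose that $\lambda\in\PP_s$ and that the sets $A_n\subset Y^n$ satisfy $\lambda(A_n)\ge1-\delta$. Then~\eqref{EI2} gives
\begin{equation}\label{tilt}
\liminf_{n\to\infty}n^{-1}\log P(A_n)\ge-\II(\lambda)/(1-\delta).
\end{equation}
For ergodic $\lambda$, Lemma~\ref{l-typ} applied to $\lambda$ and $\hat\lambda$ shows that $t^{-1}\sigma_t\to\ep(\lambda)$ in $\lambda$-probability. Hence $J(\ep(\lambda))\le\II(\lambda)$.

Call $r$ \emph{extreme} if $I(r)<\infty$ and $r$ is not interior to an interval on which $I$ is affine. We claim that there are then ergodic measures $\lambda_k$ with
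\begin{equation}\label{approx}
\ep(\lambda_k)\to r,\qquad\II(\lambda_k)\to I(r).
\end{equation}
By Straszewicz's theorem, applied to the epigraph of $I$, we may assume that $r$ is the only maximum point of $s\mapsto-\alpha s-I(s)$ for some $\alpha$. By the ergodic decomposition, the supremum in~\eqref{pressure} is approached along ergodic measures $\lambda_k$. Since $I(\ep(\lambda_k))\le\II(\lambda_k)$, these measures satisfy~\eqref{approx}. It follows that $J(r)\le I(r)$ for extreme $r$.

Any other $r$ with $I(r)<\infty$ has the form $r=\vartheta r_1+(1-\vartheta)r_2$, where $0<\vartheta<1$, the points $r_1<r_2$ are extreme, and $I$ is affine on $[r_1,r_2]$.

\smallskip
{\it Step 2: The case $r\ge\bar\sigma$.} As $\bar\sigma$ is the only zero of $I$, it is extreme, and $I$ is strictly increasing to the right of it, as long as it is finite. Let $r>\bar\sigma$ be non-extreme. Split $[1,t]$ into two blocks and a gap of length $\lceil\delta t\rceil$, with block lengths $n_1,n_2$ asymptotically in the ratio $\vartheta:(1-\vartheta)$. Let $A_i=\{|n_i^{-1}\sigma_{n_i}-r_i|<\delta\}\subset Y^{n_i}$, and let $B$ be the event that the blocks belong to $A_1$ and $A_2$.

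Put $s=\sum_in_i(r_i-\delta)$. By~\eqref{blocks},
$$P(B)\ge\tfrac14P(A_1)P(A_2),\qquad\hat P(B)\le4\hat P(A_1)\hat P(A_2)\le16e^{-s}P(B).$$
Hence $P(B\cap\{\sigma_t<s-\log32\})\le e^s\hat P(B)/32\le P(B)/2$. Using Step~1 for $P(A_i)$, we obtain
$$P\{t^{-1}\sigma_t\ge r-C\delta\}\ge e^{-t(I(r)+C\delta)}\quad\text{for large }t,$$
with $C$ independent of $\delta$. For fixed $\delta'>0$ we have $I(r+\delta')>I(r)$. So, if $\delta$ is small, \eqref{UB} shows that the event $\{t^{-1}\sigma_t\ge r+\delta'\}$ is negligible in comparison. Thus $J(r)\le I(r)$, and~\eqref{LB} is proved.

\smallskip
{\it Step 3: Connecting words.} From now on we assume (P). We claim that for every $R$ there are $k$ and $c>0$ with the following property. For any $h,\hat h\in\CC_R$, probability measures $\pi,\hat\pi$ on $\A$, and letters $y,y'$, the inequalities
\begin{equation}\label{connect}
\la L_{y\xi y'}h,\pi\ra\ge c,\qquad\la L_{y'(\theta\xi)y}\hat h,\hat\pi\ra\ge c
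\end{equation}
hold \emph{simultaneously} on a set of $\xi\in Y^k$ of measure at least $c$.

In the proof, $c'$ denotes positive constants depending only on $R$. By Lemma~\ref{l-words}(ii), choose $\zeta$ and $\hat\zeta$ such that $L_{\zeta y'}h\ge c'\beta$ and $L_{\hat\zeta y}\hat h\ge c'\beta$. By (P) and compactness, the measures $f\mapsto\la L_{y(\theta\hat\zeta)}f,\pi\ra$ and $f\mapsto\la L_{y'(\theta\zeta)}f,\hat\pi\ra$ have mass at least $c'$. This is the only use of (P). By Lemma~\ref{l-words}(i), choose $\omega$ and $\hat\omega$ such that
$$\la L_{y(\theta\hat\zeta)\omega}\beta,\pi\ra\ge c',\qquad\la L_{y'(\theta\zeta)\hat\omega}\beta,\hat\pi\ra\ge c'.$$
Now set
$$\xi=(\theta\hat\zeta)\,\omega\,(\theta\hat\omega)\,\zeta,\qquad\text{so that}\quad\theta\xi=(\theta\zeta)\,\hat\omega\,(\theta\omega)\,\hat\zeta.$$
By (H), $L_{y\xi y'}h\ge c'm_0^{k_0+1}L_{y(\theta\hat\zeta)\omega}\beta$, and similarly in the reverse direction. This gives~\eqref{connect}. Each of the four choices was made in a set of measure at least $c'$, so Fubini's theorem proves the claim.

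\smallskip
{\it Step 4: The global lower bound.} Let $\lambda_1,\lambda_2$ be ergodic with $\II(\lambda_i)<\infty$, and let $0<\vartheta<1$. By~\eqref{approx} and lower semicontinuity of $J$, it suffices to prove that
\begin{equation}\label{chord}
J\bigl(\vartheta\ep(\lambda_1)+(1-\vartheta)\ep(\lambda_2)\bigr)\le\vartheta\II(\lambda_1)+(1-\vartheta)\II(\lambda_2).
\end{equation}
Fix $\delta>0$. Take $R$ from Lemma~\ref{l-typ} for the four measures $\lambda_i,\hat\lambda_i$, and take $k,c$ from Step~3. Put $n_1=\lfloor\vartheta t\rfloor$ and $n_2=t-k-n_1$. Let $A_i$ be the set of $w\in Y^{n_i}$ such that $w$ satisfies~\eqref{typ} for $\lambda_i$ and $\theta w$ satisfies~\eqref{typ} for $\hat\lambda_i$. Then $\lambda_i(A_i)\ge1-2\delta$ for large $t$.

Given $w\in A_1$ and $w'\in A_2$, apply Step~3 with the following data:
\begin{itemize}
\item $y$ is the last letter of $w$, and $y'$ is the first letter of $w'$;
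\item $h$ and $\hat h$ are the functions in~\eqref{typ} for $w'$ and $\theta w$, respectively;
\item $\la f,\pi\ra=\la L_wf,\mu\ra/\rho(w)$ and $\la f,\hat\pi\ra=\la L_{\theta w'}f,\mu\ra/\rho(\theta w')$.
\end{itemize}
For $\xi$ satisfying~\eqref{connect}, we get
$$c\,\rho(w)\,e^{n_2(\chi(\lambda_2)-\delta)}\le\rho(w\xi w')\le M^{k+1}F(w)F(w'),$$
together with the analogous bounds for the reversed word. By~\eqref{typ} and~\eqref{formulas}, it follows that
\begin{gather*}
|\sigma_t(w\xi w')-n_1\ep(\lambda_1)-n_2\ep(\lambda_2)|\le2\delta t+C,\\
\rho(w\xi w')\ge c\,e^{-2\delta t}\rho(w)\rho(w'),
\end{gather*}
with $C$ independent of $t$. So the first of these inequalities holds with $P$-probability at least $c^2e^{-2\delta t}P(A_1)P(A_2)$. Using~\eqref{tilt} and letting $\delta\to0$, we obtain~\eqref{chord}. Theorem~\ref{t-abs} is proved.\qed

\section{Disintegration of the transition function}\label{s-dis}

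Let $\HH$ and $\EE$ be separable Hilbert spaces. Consider a map
$$S:\HH\times Y\times\EE\to\HH\times Y,\qquad S(u,p,\eta)=\bigl(S^u(u,\eta),S^y(u,p,\eta)\bigr),$$
with the following property.
\begin{itemize}
\item[\bf(S)] {\sl The map $S$ is $C^2$. At every point, $D_uS^u$ is compact and $D_\eta S$ has dense range in $\HH\times\R^2$.}
\end{itemize}
Let $\{\varphi_i\}$ be a complete orthogonal system in $\EE$ with $\sum\|\varphi_i\|^2<\infty$. The noise is $\eta=\sum\xi_i\varphi_i$, where the $\xi_i$ are independent and have densities $f_i\in C^1(\R)$, supported in $[-1,1]$ and positive on $(-\delta_0,\delta_0)$. Denote its law by $\ell$ and its support by $\K$. We call $\eta$ \emph{interior} if $|\xi_i|<\delta_0$ for all $i$; such $\eta$ belong to $\K$. Let $\A\subset\HH$ be a compact set with $S^u(\A\times\K)\subset\A$. We consider the chain in $\A\times Y$ obtained by iterating $S$ with independent copies of $\eta$.

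\begin{theorem}\label{t-dis}
Assume {\rm(S)}. Then {\rm(D)} holds, and so do the following assertions.
\begin{itemize}
\item[\rm(i)] Let $u\in\A$, let $\eta$ be interior, and let $S(u,p,\eta)=(u',p')$. If $h\in C(\A)$ is non-negative and $h(u')>0$, then $L_{p,p'}h(u)>0$.
\item[\rm(ii)] Suppose that $0\in\A$ and that for all $p,p'$ there is $\bar\eta$, with all $|\xi_i|\le\delta_0/2$, such that $S(0,p,\bar\eta)=(0,p')$. Then {\rm(H)} holds with $o=0$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\mathcal B$ be the closed convex hull of $\A$ and let $\mathcal Q=\{\sum\xi_i\varphi_i:|\xi_i|\le1\}$. The set $\ZZ=\mathcal B\times Y\times\mathcal Q$ is compact. Put $\EE_N=\operatorname{span}(\varphi_1,\dots,\varphi_N)$.

\smallskip
{\it Step 1: Bounded densities} (cf.~\cite[Section~5.4]{JNPS}). At each point of $\ZZ$, the derivative $D_\eta S^y$ is invertible on some coordinate plane $\operatorname{span}(\varphi_i,\varphi_{i'})$. In a small ball around that point, $S^y$ is injective as a function of $(\xi_i,\xi_{i'})$, with Jacobian bounded below. Cover $\ZZ$ by finitely many such balls, and use Fubini's theorem and a change of variables in each. We find that any product measure $\ell'$ on $\mathcal Q$ whose marginals have bounded densities satisfies
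\begin{equation}\label{bounded}
\int\phi\bigl(S^y(u,p,\eta)\bigr)\,\ell'(\dd\eta)\le C(\ell')\int_Y\phi\,\dd y\quad\text{for }\phi\ge0,\ (u,p)\in\mathcal B\times Y.
\end{equation}

{\it Step 2: A right inverse that is exact for the particle.} For a point $\upsilon=(u,p,\eta)$ and a vector $x=(\dot u,\dot p,\dot z)\in\HH\times\R^2\times\R^2$, set
$$B(\upsilon)x=D_{(u,p)}S(\upsilon)(\dot u,\dot p)-(0,\dot z),\qquad B=(B^u,B^y).$$
We claim that for every $q>0$ there are $N$ and a $C^1$ family of bounded operators $\mathsf R(\upsilon)$, defined near $\ZZ$ and with values in $\EE_N$, such that
\begin{equation}\label{inverse}
D_\eta S^y\,\mathsf R=B^y,\qquad\|D_\eta S^u\,\mathsf R-B^u\|\le q\quad\text{on }\ZZ.
\end{equation}
These conditions are convex in $\mathsf R$. By a finite smooth partition of unity, it suffices to satisfy them near a given $\upsilon_0\in\ZZ$. Let $\Gamma(\upsilon)$ be the inverse of $D_\eta S^y(\upsilon)$ on a coordinate plane as in Step~1. The operator $B(\upsilon_0)$ is compact, so it is a norm limit of finite-rank operators, and $D_\eta S(\upsilon_0)(\bigcup_N\EE_N)$ is dense. Hence there is an operator $\mathsf R_0$, with values in some $\EE_N$, that makes $\|D_\eta S(\upsilon_0)\mathsf R_0-B(\upsilon_0)\|$ as small as we wish. Then
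$$\mathsf R(\upsilon)=\mathsf R_0-\Gamma(\upsilon)\bigl(D_\eta S^y(\upsilon)\mathsf R_0-B^y(\upsilon)\bigr)$$
satisfies~\eqref{inverse} near $\upsilon_0$.

\smallskip
{\it Step 3: Integration by parts.} Let $h\in C^1(\HH)$ be bounded and Lipschitz, and let $\phi\in C^1(Y)$ be non-negative with integral $1$. For $(u,p,z)\in\mathcal B\times Y\times Y$, set
$$\Psi=h(S^u)\,\phi(S^y-z),\qquad\Phi(u,p,z)=\int\Psi\,\ell(\dd\eta).$$
By the first relation in~\eqref{inverse}, the derivative of $\Psi$ with respect to $(u,p,z)$ in the direction $x$ equals
$$D_\eta\Psi[\mathsf Rx]+\phi(S^y-z)\,Dh(S^u)\bigl[(B^u-D_\eta S^u\mathsf R)x\bigr].$$
By~\eqref{inverse} and~\eqref{bounded}, the integral of the second term is at most $qC(\ell)|x|\Lip h$ in absolute value.

In the first term, write $\mathsf Rx=\sum_{i\le N}\zeta_i\varphi_i$ and integrate by parts in $\xi_1,\dots,\xi_N$. There are no boundary terms, and
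$$\Bigl|\sum_{i\le N}\partial_{\xi_i}(\zeta_if_1\cdots f_N)\Bigr|\le C|x|\quad\text{on }\ZZ.$$
Now use~\eqref{bounded} for the measure $\ell'$ obtained from $\ell$ by making the first $N$ marginals uniform on $[-1,1]$. The integral of the first term is then at most $C_q|x|\,\|h\|$ in absolute value. Thus
\begin{equation}\label{LipPhi}
\Lip\Phi\le qC(\ell)\Lip h+C_q\|h\|,
\end{equation}
uniformly in $\phi$. A Lipschitz function on $\A$ extends to $\HH$ with the same bounds. The extension is a pointwise limit of smooth functions of finitely many coordinates, again with the same bounds. So~\eqref{LipPhi} holds on $\A\times Y\times Y$ for every Lipschitz $h$ on $\A$.

By~\eqref{bounded}, the measure $\phi\mapsto\E_{(u,p)}h(u_1)\phi(y_1)$ has a density bounded by $C(\ell)\|h\|$. The function $\Phi(u,p,\cdot)$ is the mollification of this density by $\phi$. Let $\phi$ run through an approximate identity. Then the functions $\Phi$ converge uniformly to a version $L_{p,z}h(u)$ of the density that satisfies~\eqref{LipPhi}. The operators $L_{p,z}$ are linear, positive and uniformly bounded, so they extend to $C(\A)$. As $q$ is arbitrary, (D) follows.

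\smallskip
{\it Step 4: Proof of} (i). Choose a coordinate plane at $(u,p,\eta)$ as in Step~1. Keep $u$ and $p$ fixed, and let the remaining coordinates of the noise vary in a small neighbourhood of those of $\eta$. This neighbourhood has positive probability. By the implicit function theorem, the map $(\xi_i,\xi_{i'})\mapsto S^y$ then sends a small neighbourhood of the corresponding coordinates of $\eta$ diffeomorphically onto a set containing a fixed disc around $p'$. On these neighbourhoods $f_if_{i'}$ and $h(S^u)$ are bounded below, and the Jacobian is bounded above. Hence $\E_{(u,p)}h(u_1)\phi(y_1)\ge c\int\phi\,\dd y$ for all $\phi\ge0$ supported in the disc. By continuity, $L_{p,p'}h(u)\ge c>0$.

\smallskip
{\it Step 5: Proof of} (ii). Take $\mathsf R$ for $q=1/8$ and let $\upsilon=(0,p,\bar\eta)$. For $u\in\A$ and $z\in\R^2$ with $\|u\|\le r$ and $|z|\le r$, set $\eta(z)=\bar\eta-\mathsf R(\upsilon)(u,0,z)$. The correction is of size $O(r)$ and lies in $\EE_N$, so $\eta(z)$ is interior for small $r$. Taylor's formula and~\eqref{inverse} give, uniformly in $p$ and $p'$,
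$$S^y(u,p,\eta(z))=p'+z+O(r^2),\qquad\|S^u(u,\eta(z))\|\le r/4+O(r^2).$$
For small $r$, Brouwer's theorem provides $z$ with $S^y=p'$, and then $\|S^u\|<r/2$. By (i), $L_{p,p'}\beta_{r/2}(u)>0$ for all $p,p'$ and all $u\in\A$ with $\|u\|\le r$. Compactness yields (H).
\end{proof}

\section{Application to the Navier--Stokes system}\label{s-NS}

We take $\HH=V^5$ and $\EE=L^2(0,T;V^5)$. We let $S$ be the time-$T$ map of~\eqref{NS}, as a function of the initial state and of the right-hand side. The $\varphi_i$ are the functions $ab_jc_l\psi_l(t-k+1)e_j$ restricted to $[k-1,k)$, for $1\le k\le T$.

\subsection{Fluctuation relations and law of large numbers}

We prove Theorems~\ref{t1} and~\ref{t2}, except for the implication \eqref{up}$\Rightarrow$(P). Hypothesis (M), the smoothness of $S$ and the compactness of $D_uS^u$ follow from Theorem~\ref{t-known}.

\smallskip
{\it Step 1: Density of the range.} This is the property (ACL) of~\cite{JNPS}. We recall the argument, since we need it at every point. Let $v$ be any smooth divergence-free field on $[0,T]\times\T^2$ with zero mean in $x$ and $v(0)=0$. It solves the linearised Navier--Stokes system with some right-hand side in $\EE$. The corresponding variation of $y(T)$ is
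$$\int_0^T\mathsf M(t)\,v(t,y(t))\,\dd t,$$
where $\mathsf M(t)$ is a continuous family of invertible matrices. The value $v(t,y(t))$ at a given interior time can be prescribed arbitrarily. So no non-zero covector annihilates these integrals for all $v$ with $v(0)=v(T)=0$, and such $v$ produce every vector of $\R^2$. Hence the range of $D_\eta S$ contains $\{v_T\}\times\R^2$ for every smooth $v_T\in V^5$. This proves (S).

\smallskip
{\it Step 2: Steering the particle from rest to rest.} Fix smooth functions $\alpha_1,\alpha_2\ge0$ with integral $1$, supported in $(\frac12,\frac34)$ and $(\frac34,1)$ respectively. For $p\in Y$ and $d\in\R^2$ with $|d|\le6$, put
\begin{equation}\label{shear}
\bar u(t,x)=T^{-1}\bigl(d_1\alpha_1(t/T)\cos(x_2-p_2),\ d_2\alpha_2(t/T)\cos(x_1-p_1-d_1)\bigr).
\end{equation}
At each time $\bar u$ is a shear flow, so it solves the Navier--Stokes system with the force $\bar\eta=\partial_t\bar u+\nu\bar u$. It vanishes for $t\le T/2$ and at $t=T$, and it carries the particle from $p$ to $p+d$.

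The force involves only the modes $|j|=1$. Its $H^r$ norm in time on each unit interval is at most $C_r(1+\nu)/T$. Using~\eqref{poincare} with $\theta_0r\ge\beta_0$, we see that its coordinates satisfy $|\xi_i|\le C(1+\nu)/(aT)$. Under~\eqref{low}, with a suitable $C_0$, they do not exceed $\delta_0/2$. Any two points of $Y$ differ by some $d$ with $|d|\le\pi\sqrt2<5$. So Theorem~\ref{t-dis} gives (D) and (H), and Theorem~\ref{t-abs} applies.

\smallskip
{\it Step 3: Identification of the rate function.} Let $T=1$. The level-3 rate function of the particle in~\cite{JNPS} is the contraction of an affine good rate function under a continuous linear map. It is therefore convex and lower semicontinuous. The LDP is uniform in the initial state, so it holds under $P$. By Varadhan's lemma and convex duality, that rate function is the Legendre transform of $Q$. By~\eqref{dual}, it equals $\II$.\qed

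\subsection{Positivity of the transition density}

We show that~\eqref{low} and~\eqref{up} imply (P). Constants in this subsection do not depend on $a$, $\nu$, $T$ or the densities.

The enstrophy estimate gives $\|u(k)\|_1\le e^{-\nu}\|u(k-1)\|_1+Ca$. Hence $\|u_0\|_1\le Ca(1+\nu)/\nu$ for $u_0\in\A$. Start from any $(u_0,y_0)\in\X$ and apply no force until time $T/2$. Then $\|u(T/2)\|_1\le e^{-\nu T/2}\|u_0\|_1$. Let $p=y(T/2)$, and on $[T/2,T]$ apply the force $\bar\eta$ corresponding to~\eqref{shear}. The whole control is interior.

Put $v=u-\bar u$ and $\omega=\curl v$. On $[T/2,T]$,
$$\partial_t\omega+\la u,\nabla\ra\omega+\la v,\nabla\ra\curl\bar u=\nu\Delta\omega,$$
and therefore
$$\tfrac12\tfrac{\dd}{\dd t}\|\omega\|_{L^2}^2+\nu\|\nabla\omega\|_{L^2}^2\le\|\nabla\curl\bar u\|_{L^\infty}\|\omega\|_{L^2}^2.$$
Since $\int_0^T\|\bar u\|_{C^2}\,\dd t\le C$, Gronwall's inequality gives
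$$\nu\int_{T/2}^T\|\nabla\omega\|_{L^2}^2\,\dd t\le C\|u(T/2)\|_1^2.$$
Let $D(d)\in\R^2$ be the displacement of the particle during $[T/2,T]$; it is continuous in $d$. We have $\|v\|_{L^\infty}\le C\|\nabla\omega\|_{L^2}$. A second use of Gronwall's inequality yields
$$|D(d)-d|\le C\int_{T/2}^T\|v\|_{L^\infty}\dd t\le C\sqrt{T/\nu}\;e^{-\nu T/2}\|u_0\|_1\le Ca\,\frac{1+\nu}{\nu^2}\,e^{-\nu T/3}.$$
By~\eqref{up}, with a suitable $c_0$, the right-hand side is at most $1$.

For $|d_*|\le5$, the map $d\mapsto d_*+d-D(d)$ then sends the closed unit disc around $d_*$ into itself. At a fixed point, $D(d)=d_*$. So every point of $Y$ is reached by an interior control, and Theorem~\ref{t-dis}(i) with $h=1$ gives (P). The proof of Theorem~\ref{t2} is complete.\qed

\subsection{Strict positivity of the mean rate}

We prove Theorem~\ref{t3}. By Theorem~\ref{t1}, the task is to show that $\hat P\ne P$. All the noises below are supported in the support $\K$ of the original one, so $\A$ is invariant for each of them.

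\smallskip
{\it Step 1: Continuity.} Let $\ell_n\to\ell$ be a weakly convergent sequence of noise laws on $\K$, and let $\mu_n$ be stationary measures of the velocity on $\A$. Every limit point of $\{\mu_n\}$ is stationary for $\ell$. If $\ell$ has only one stationary measure on $\A$, the $\mu_n$ converge to it. The laws of the particle started from $\mu_n\otimes\dd y$ then converge weakly too. Since $\hat P\ne P$ is an open condition, this proves the openness assertion.

\smallskip
{\it Step 2: An irreversible shear flow.} Let $j_0=(0,1)$, and choose $l_0$ with $\int_0^1e^{\nu s}\psi_{l_0}(s)\,\dd s\ne0$. Let $\ell_*$ be the law under which the $\xi^k_{l_0j_0}$ equal $\pm A$ with probability $1/2$ and all other coordinates vanish. Here $A\in(0,\delta_0)$ is small.

The force acts only on the modes $|j|=1$. Following Marchioro~\cite{Mar}, consider $W=\|u\|_1^2-\|u\|_0^2\ge0$. The nonlinear term conserves both norms, so $\dot W\le-2\nu W$. Hence $W\equiv0$ for a stationary solution on $\A$, which therefore contains only the modes $|j|=1$. On these modes the nonlinear term is a gradient, and the equation is linear. So the stationary solution is unique, and it is a scalar function of time multiplied by $(\cos x_2,0)$.

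The second coordinate $y^{(2)}$ of the particle is constant, uniformly distributed and independent of the flow. The $k$-th increment of the first coordinate is $d_k\cos y^{(2)}$, where
$$d_k=\sum_{i\in\Z}\epsilon_i\,g(kT-i).$$
Here the $\epsilon_i$ are independent signs, and $g(n)$ is a constant multiple of
$$\int_{n-T}^nG_0(t)\,\dd t,\qquad G_0(t)=\int_0^1\mathbf 1_{\{s\le t\}}e^{-\nu(t-s)}\psi_{l_0}(s)\,\dd s.$$
Thus $g(n)=0$ for $n\le0$, and $g(n)=ce^{-\nu n}$ for $n>T$, with $c\ne0$. Take $A$ so small that $\sum|g(n)|<\pi$. The increments are then functions of the positions on the torus.

Such linear processes are typically irreversible (cf.~\cite{Wei}), and we check this directly. Time reversal changes the order and the signs of the increments. If the law $P_*$ of the particle were reversible, we would have $\E\,d_0^2d_kd_{2k}=\E\,d_0d_kd_{2k}^2$ for all $k\ge1$. Each of these moments is a sum of three products of covariances plus a fourth cumulant. The covariance terms agree by stationarity, so the cumulants would agree:
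$$\sum_{n\ge1}g(n)^2g(n+kT)g(n+2kT)=\sum_{n\ge1}g(n)g(n+kT)g(n+2kT)^2.$$
The left-hand side is a positive constant times $e^{-3\nu kT}$, while the right-hand side is $O(e^{-5\nu kT})$. This is impossible for large $k$. Hence there are $t$ and $V\in C^\infty(Y^t)$ with $\la V-V\circ\theta,P_*\ra\ne0$.

\smallskip
{\it Step 3: Choice of the perturbation.} Let $\Lambda_n$ be finite sets increasing to the set of all indices. Let $\tilde f^n_{lj}$ be even smooth densities, supported in $(-\delta_0,\delta_0)$, that converge weakly to the marginals of $\ell_*$ as $n\to\infty$. For $\varkappa\in[0,1)$, the perturbed noise satisfies (N) and has support $\K$. For $\varkappa=1-1/n$, its law converges to $\ell_*$. By Steps~1 and~2, we can fix $n$ so that the function
$$\Theta(\varkappa)=\la V-V\circ\theta,P_\varkappa\ra$$
is not identically zero on $[0,1)$, where $P_\varkappa$ is the law of the particle for the perturbed noise.

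\smallskip
{\it Step 4: Analyticity.} The Markov operator $\PPP_\varkappa$ is a polynomial in $\varkappa$. Its coefficients are bounded operators on the Lipschitz functions on $\X$, because $S$ is Lipschitz on $\X$ uniformly in $\eta\in\K$. Let $\mathfrak M_\varkappa$ be the stationary measure, regarded as a functional on that space.

Fix $\varkappa_0\in[0,1)$ and let $\Pi H=\la H,\mathfrak M_{\varkappa_0}\ra$. By (M) and~\eqref{DF} with $q=1/2$, the operators $\PPP_{\varkappa_0}^k-\Pi$ decay exponentially in the Lipschitz operator norm. So $Z=\sum_{k\ge0}(\PPP_{\varkappa_0}^k-\Pi)$ is bounded, and $(1-\PPP_{\varkappa_0})Z=1-\Pi$. It follows that $\mathfrak M_\varkappa(\PPP_\varkappa-\PPP_{\varkappa_0})Z=\mathfrak M_\varkappa-\mathfrak M_{\varkappa_0}$. For $\varkappa$ near $\varkappa_0$, this gives
$$\mathfrak M_\varkappa=\mathfrak M_{\varkappa_0}\bigl(1-(\PPP_\varkappa-\PPP_{\varkappa_0})Z\bigr)^{-1},$$
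which is analytic in $\varkappa$. The expectation of $V-V\circ\theta$ given the initial state is a polynomial in $\varkappa$ with Lipschitz coefficients. Hence $\Theta$ is analytic at every point of $[0,1)$, and its zeros are isolated. Outside them, $\hat P_\varkappa\ne P_\varkappa$.\qed

\section{Appendix}

\subsection{Mixing and large deviations for the coupled system}

The following statements are taken from~\cite{JNPS}: see Section~1.1 there, including Lemma~1.1 and Theorem~1.2, together with Section~4.1 and Theorem~5.1. They hold for every amplitude and do not depend on the assertion discussed in Remark~\ref{r-P}.

\begin{theorem}\label{t-known}
Assume {\rm(N)}, and let $T=1$ and $s\ge3$.
\begin{itemize}
\item[\rm(i)] The time-one map of~\eqref{NS} is of class $C^{s-2}$ on $V^s\times Y\times L^2(0,1;V^s)$. Its velocity component is smooth as a map into $V^{s+1}$.
\item[\rm(ii)] The set $\A$ is compact in $V^s$, is invariant, and contains $0$.
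\item[\rm(iii)] The chain has a unique stationary measure on $\X$. It has the form $\mu\otimes\dd y$, its support is $\X$, and the estimate in {\rm(M)} holds for the metric of $V^s\times Y$.
\item[\rm(iv)] The empirical measures of the trajectories of $(u_k,y_k)$ satisfy the LDP, uniformly in the initial state in $\X$, with an affine good rate function.
\end{itemize}
\end{theorem}

The estimate in (M) passes at once to the $T$-th power of the Markov operator.

\subsection{Entropy, subadditivity and convexity}\label{ss-ent}

For probability measures $\lambda,\pi$, a bounded measurable function $X$ and an event $A$,
\begin{gather}
\la X,\lambda\ra\le\Ent(\lambda\,|\,\pi)+\log\la e^X,\pi\ra,\label{EI}\\
\lambda(A)\log\bigl(1/\pi(A)\bigr)\le\Ent(\lambda\,|\,\pi)+\log2,\label{EI2}
\end{gather}
and $\Ent(\lambda\,|\,\pi)$ is the smallest constant for which~\eqref{EI} holds for all $X$.

For $\lambda\in\PP_s$, the limit $\mathsf h(\lambda)=\lim t^{-1}\Ent(\lambda_t\,|\,\dd y)\in[0,\infty]$ exists. It is affine and lower semicontinuous, and it equals the average of its values on the ergodic components. For continuous $V$ depending on finitely many letters,
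\begin{equation}\label{iid}
\lim_{t\to\infty}t^{-1}\log\int_{Y^\N}e^{\Sigma_tV}\dd y=\max_{\lambda\in\PP_s}\bigl(\la V,\lambda\ra-\mathsf h(\lambda)\bigr).
\end{equation}
See~\cite[Chapter~15]{Geo} and~\cite[Section~6.5]{DZ}.

We use Kingman's theorem~\cite{Kin} in the following form. If $\lambda$ is ergodic, $|X_t|\le Ct$ and $X_{t+s}\le X_t+X_s\circ\tau^t$, then $t^{-1}X_t\to\inf_tt^{-1}\la X_t,\lambda\ra$ almost surely. Straszewicz's theorem~\cite[Theorem~18.6]{Roc} says that every extreme point of a closed convex subset of $\R^n$ is a limit of exposed points.

\end{document}
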